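\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{setting}[theorem]{Setting}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\cC}{\mathscr C}
\newcommand{\cD}{\mathscr D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
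\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fm}{\mathfrak m}
\newcommand{\St}{\mathrm{St}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\SL}{SL}

\title[Symbolic powers in determinantal rings]{Symbolic powers in determinantal rings and on flag varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that $I^{(hn)}\subseteq I^n$ for every ideal $I$ of big height $h$ in a generic determinantal ring, a Pfaffian ring, the Pl\"ucker ring of a Grassmannian, or the Cox ring of a flag variety, over any field. This is the bound that Ein--Lazarsfeld--Smith and Hochster--Huneke obtained for regular rings. The best bound previously available for determinantal rings was $P^{(2hn)}\subseteq P^n$, for primes in positive characteristic. We use the diagonal Cartier algebras introduced in \cite{Smo18}, and show that all of these rings are diagonally $F$-regular. The Steinberg module supplies Cartier maps that lift to every tensor power of the ring at once. For the coordinate ring of a flag variety in an arbitrary complete embedding, we find the least constant $c$ such that $I^{(chn)}\subseteq I^n$ for all $I$ and $n$.
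\end{abstract}

\maketitle

\section{Introduction}

Symbolic powers record the order to which a function vanishes along a subvariety. In a regular ring containing a field, they are controlled uniformly by ordinary powers. Namely, if every associated prime of an ideal $I$ has height at most $h$, then
\begin{equation}\label{eq:ELS}
I^{(hn)}\subseteq I^n\qquad\text{for all } n\geq1.
\end{equation}
Ein, Lazarsfeld, and Smith deduced this for smooth complex varieties from the subadditivity of multiplier ideals \cite{ELS01}. Hochster and Huneke then proved the general statement by reduction to characteristic $p$ \cite{HH02}. The coefficient $h$ cannot be lowered, even for polynomial rings \cite{BH10}.

Singularities can destroy \eqref{eq:ELS}. For example, the height-one prime $P=(x,z)$ of $k[x,y,z]/(xy-z^2)$ has $x\in P^{(2)}\setminus P^2$. Many singular rings satisfy the weaker containment $I^{(Chn)}\subseteq I^n$ for a constant $C$ depending on the ring. Such results were obtained for isolated singularities in \cite{HKV09} and for strongly $F$-regular rings in \cite{Pol24}. Recently, Luo and Polstra gave effective constants for strongly $F$-regular local rings and for local rings of klt type \cite{LP26}. We are concerned with the finer problem of when $C=1$.

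The main tool for that problem comes from \cite{Smo18}. There, Smolkin recovers subadditivity of test ideals on a singular ring $R$ by keeping only those maps $F^e_*R\to R$ that lift along the multiplication map $R\otimes_kR\to R$. They form the diagonal Cartier algebra $\cD^{(2)}(R)$, and one defines $\cD^{(n)}(R)$ in the same way from $R^{\otimes n}$. Carvajal-Rojas and Smolkin call $R$ \emph{diagonally $F$-regular} if every $\cD^{(n)}(R)$ is $F$-regular, and they show that \eqref{eq:ELS} then holds for prime ideals \cite{CS20}. They verify this property for the Segre product of two polynomial rings, which is the determinantal ring of matrices of rank at most one. Page, Smolkin, and Tucker extend it to a class of Hibi rings, and show that it fails for another Hibi ring \cite{PST18}. The singular rings in these two papers are toric. For determinantal rings of higher rank, the best bound we know of is Smolkin's containment $P^{(2hn)}\subseteq P^n$ for primes in positive characteristic \cite{Smo24}, which uses only $\cD^{(2)}$. To our knowledge, both diagonal $F$-regularity and \eqref{eq:ELS} have remained open for determinantal rings and for Grassmannians.

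We settle both questions. The difficulty is that diagonal $F$-regularity imposes a condition for every $n$, and there are no monomial bases to compute with. Our approach is to find an $R$-module $N$ in which every $g\in N$ satisfies an identity
\[
a\,g=\sum_j\psi_j(a)^{p^e}g_j\qquad(a\in R),
\]
with $\psi_j\in\Hom_R(F^e_*R,R)$ and $g_j\in N$. Since the $g_j$ lie in $N$ again, the identity can be iterated, and it produces maps belonging to all of the $\cD^{(n)}(R)$ simultaneously. We show that the Steinberg module generates such an $N$ for a large class of rings.

\begin{theoremA}[Theorems \ref{thm:diag} and \ref{thm:containment}]
Let $G$ be a simply connected semisimple group over an algebraically closed field $k$, and let $\cE$ be a globally generated $G$-equivariant vector bundle on $G/B$. Suppose that the weight of $\det\cE$ is a sum of distinct fundamental weights, and put $R=H^0(G/B,\Sym\cE)$.
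\begin{enumerate}
\item If $k$ has positive characteristic, then $R$ is diagonally $F$-regular.
\item In any characteristic, if the associated primes of $I\subseteq R$ have height at most $h$, then
\[
I^{(hn+s_1+\dots+s_n)}\subseteq I^{(s_1+1)}\cdots I^{(s_n+1)}
\]
for all $n\geq1$ and $s_1,\dots,s_n\geq0$. In particular, \eqref{eq:ELS} holds.
\end{enumerate}
\end{theoremA}

Part (2) is the form of \eqref{eq:ELS} proved for regular rings in \cite{HH02,Joh14}. The usual resolutions of determinantal varieties do not satisfy the hypothesis on $\det\cE$. It becomes true when one replaces a square block of matrix entries by a triangular one, and this gives the following.

\begin{theoremB}[Theorem \ref{thm:examples}]
Over any field, \eqref{eq:ELS} holds for all ideals in the following rings.
\begin{enumerate}
\item Generic determinantal rings, of any size and rank.
\item Pfaffian rings, of any size and rank.
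\item Coordinate rings of varieties of complexes whose generic member has nonzero homology at each interior term.
\item Pl\"ucker rings of Grassmannians, and Cox rings of flag varieties $G/P$ of split groups of any type.
\end{enumerate}
\end{theoremB}

Some hypothesis on $\det\cE$ is needed. When $\cE$ is a line bundle, we can measure exactly what is lost without it.

\begin{theoremC}[Theorem \ref{thm:containment} and Proposition \ref{prop:sharp}]
Let $G$ and $k$ be as in Theorem A. Let $\mu\neq0$ be a dominant weight, let $c$ be its largest coefficient in the basis of fundamental weights, and put $R=\bigoplus_jH^0(G/B,\cL(j\mu))$. Then
\[
I^{(chn)}\subseteq I^n
\]
for all $n$ and all ideals $I$ whose associated primes have height at most $h$. No smaller constant than $c$ has this property.
\end{theoremC}

Besides the diagonal method of \cite{Smo18,CS20}, our main input is the theorem of Andersen and Haboush on the Frobenius pushforward of the Steinberg line bundle \cite{And80,Hab80}. The rings in Theorem A come from Kempf's collapsing construction \cite{Kem76}. The use of the Steinberg module to split the total space of a homogeneous bundle goes back at least to \cite{KLT99}, and $F$-regularity of collapsings is studied in \cite{Lor23}. The new step here is the iterable identity above.

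Section \ref{sec:background} collects background. Section \ref{sec:absorbing} explains how the identity leads to liftable maps, and Section \ref{sec:bundles} establishes it for homogeneous bundles. Section \ref{sec:symbolic} completes the proofs of Theorems A and C. Section \ref{sec:examples} computes the weights needed for Theorem B, and Section \ref{sec:limits} discusses the limits of the method. The reduction from characteristic zero is carried out in Appendix \ref{app:descent}.

\section{Background on diagonal Cartier algebras and flag varieties}\label{sec:background}

Throughout, $k$ is an algebraically closed field. For an ideal $I$ in a Noetherian ring $R$, we put $I^{(m)}=I^mR_W\cap R$, where $W$ is the complement of the union of the associated primes of $I$. In particular, $I^{(1)}=I$.

\subsection{Diagonal Cartier algebras}
Let $R$ be a domain of finite type over $k$, and assume that $k$ has characteristic $p>0$. We always write $q=p^e$ with $e>0$. An additive map $\Psi$ from an $R$-module $N$ to $R$ is \emph{$p^{-e}$-linear} if $\Psi(r^qg)=r\Psi(g)$ for all $r\in R$ and $g\in N$. Let $\cC_e(R)=\Hom_R(F^e_*R,R)$ be the set of $p^{-e}$-linear maps $R\to R$.

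\begin{definition}[\cite{Smo18,CS20}]
Let $\mu_n\colon R^{\otimes n}\to R$ be the multiplication map, where the tensor product is taken over $k$. Then $\cD^{(n)}_e(R)$ consists of the $\varphi\in\cC_e(R)$ for which some $\widehat\varphi\in\cC_e(R^{\otimes n})$ satisfies $\mu_n\circ\widehat\varphi=\varphi\circ\mu_n$. The ring $R$ is \emph{diagonally $F$-regular} if, for each $n$ and each nonzero $z\in R$, there are $e$ and $\varphi\in\cD^{(n)}_e(R)$ with $\varphi(z)=1$.
\end{definition}

\begin{lemma}\label{lem:liftable}
A map $\varphi\in\cC_e(R)$ lies in $\cD^{(n)}_e(R)$ if and only if there are finitely many $\psi_{ij}\in\cC_e(R)$ such that
\[
\varphi(a_1\cdots a_n)=\sum_j\psi_{1j}(a_1)\cdots\psi_{nj}(a_n)\qquad\text{for all }a_1,\dots,a_n\in R.
\]
\end{lemma}

\begin{proof}
Since $k$ is perfect, the elements of $\cC_e(R^{\otimes n})$ are exactly the finite sums of maps $\psi_1\otimes\dots\otimes\psi_n$ with $\psi_i\in\cC_e(R)$; see \cite[\S3]{Smo18}. Now evaluate the equation $\mu_n\circ\widehat\varphi=\varphi\circ\mu_n$ on pure tensors.
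\end{proof}

\subsection{Flag varieties and the Steinberg module}
Let $G$ be a simply connected semisimple group over $k$. Fix a Borel subgroup $B$, whose roots we take to be positive, and put $Y=G/B$. For a weight $\mu$, let $\cL(\mu)$ be the equivariant line bundle whose fiber at the base point has weight $-\mu$. It has a nonzero section exactly when $\mu$ is dominant, and in that case it is globally generated. Write $\rho$ for the sum of the fundamental weights $\varpi_\alpha$, so that $\omega_Y=\cL(-2\rho)$. We abbreviate $H^0(Y,\cL(\mu))$ to $H^0(\mu)$.

\begin{setting}\label{set:bundle}
$\cE$ is a globally generated $G$-equivariant vector bundle of rank $d$ on $Y$, and $\det\cE=\cL(\lambda)$. We put
\[
E=H^0(Y,\cE),\qquad \cS=\Sym\cE,\qquad R=H^0(Y,\cS).
\]
\end{setting}

The smooth variety $\Spec_Y\cS$ is closed in $Y\times\Spec(\Sym E)$. Hence $R$ is a normal graded domain with $R_0=k$, and it is finite over $\Sym E$. The weight $\lambda$ is dominant. Thus $\lambda$ is a sum of distinct fundamental weights if and only if $\rho-\lambda$ is dominant.

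\begin{notation}
In characteristic $p$, put $\St=H^0((q-1)\rho)$. Let
\[
\tr\colon\omega_Y^{1-q}=\cL(2(q-1)\rho)\longrightarrow\cO_Y
\]
be the $p^{-e}$-linear trace of Frobenius. Let $\cS^{[q]}\subseteq\cS$ be the $\cO_Y$-subalgebra generated by the $q$-th powers. If $x_1,\dots,x_d$ is a local basis of $\cE$, then locally $\cS^{[q]}=\cO_Y[x_1^q,\dots,x_d^q]$. Thus $\cS^{[q]}\cong F^{e*}\cS$.
\end{notation}

We use the following standard facts.

\begin{theorem}\label{thm:steinberg}
Assume that $k$ has characteristic $p$.
\begin{enumerate}
\item The $G$-module $\St$ is irreducible \cite[II.3.18]{Jan03}.
\item Any $k$-basis $(b_i)$ of $\St$ is a basis of the $\cO_Y$-module $F^e_*\cL((q-1)\rho)$ \cite{And80,Hab80}; see also \cite[II.3.19]{Jan03}.
\item For dominant weights $\mu$ and $\nu$, the multiplication map $H^0(\mu)\otimes H^0(\nu)\to H^0(\mu+\nu)$ is surjective \cite{RR85}.
\end{enumerate}
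\end{theorem}

\begin{corollary}\label{cor:steinberg}
Work in Setting \ref{set:bundle} in characteristic $p$, and fix a basis $(b_i)$ of $\St$.
\begin{enumerate}
\item Every global section of $\cS^{[q]}\otimes\cL((q-1)\rho)$ is uniquely of the form $\sum_ir_i^qb_i$ with $r_i\in R$.
\item The trace extends to an additive map $\tr\colon H^0(Y,\cS^{[q]}\otimes\omega_Y^{1-q})\to R$ satisfying $\tr(r^q\eta)=r\tr(\eta)$ for $r\in R$.
\item For each nonzero $b\in\St$, there is $g\in\St$ with $\tr(gb)=1$.
\end{enumerate}
\end{corollary}

\begin{proof}
For a line bundle $\mathcal M$, the projection formula gives $F^e_*(\cS^{[q]}\otimes\mathcal M)\cong\cS\otimes F^e_*\mathcal M$. This proves (2), and together with Theorem \ref{thm:steinberg}(2) it proves (1).

For (3), extend $b$ to a basis of $\St$. The corresponding coordinate function is a map $F^e_*\cL((q-1)\rho)\to\cO_Y$ sending $b$ to $1$. By duality for Frobenius \cite[\S1.3]{BK05}, it equals $\tr(g\,\cdot)$ for a global section $g$ of $\omega_Y^{1-q}\otimes\cL(-(q-1)\rho)=\cL((q-1)\rho)$.
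\end{proof}

\section{Absorbing modules and diagonal Cartier algebras}\label{sec:absorbing}

In this section, $R$ is any domain of finite type over $k$, and $k$ has characteristic $p$.

\begin{definition}
An $R$-module $N$ is \emph{$e$-absorbing} if, for every $g\in N$, there are finitely many $\psi_j\in\cC_e(R)$ and $g_j\in N$ such that
\begin{equation}\label{eq:absorb}
a\,g=\sum_j\psi_j(a)^q\,g_j\qquad\text{for all }a\in R.
\end{equation}
\end{definition}

Equivalently, each of the maps $F^e_*R\to F^e_*N$ given by $a\mapsto ag$ factors through a finite free $R$-module. The elements $g$ that admit an identity \eqref{eq:absorb} form a submodule of $N$. It therefore suffices to check the condition on generators.

\begin{proposition}\label{prop:lift}
Let $N$ be $e$-absorbing, let $g\in N$, and let $\Psi\colon N\to R$ be $p^{-e}$-linear. Then the map $a\mapsto\Psi(ag)$ lies in $\cD^{(n)}_e(R)$ for every $n\geq1$.
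\end{proposition}

\begin{proof}
We use induction on $n$, for all $g$ at once. The case $n=1$ is clear. For $n>1$, apply \eqref{eq:absorb} with $a=a_1$ to obtain
\[
\Psi(a_1\cdots a_n\,g)=\sum_j\psi_j(a_1)\,\Psi(a_2\cdots a_n\,g_j).
\]
Each map $a\mapsto\Psi(ag_j)$ lies in $\cD^{(n-1)}_e(R)$ by induction. The claim now follows from Lemma \ref{lem:liftable}.
\end{proof}

\section{Diagonal $F$-regularity for homogeneous bundles}\label{sec:bundles}

We work in Setting \ref{set:bundle}, in characteristic $p$. We first treat the fiber directions of $\Spec_Y\cS\to Y$, and then use the Steinberg module for the base.

\subsection{The trace along the fibers}
Let $x_1,\dots,x_d$ be a local basis of $\cE$. The monomials $x^u$ with $0\leq u_i\leq q-1$ form a local basis of $\cS$ over $\cS^{[q]}$. Let $\cK$ be the component of degree $d(q-1)$ of $\cS/(x_1^q,\dots,x_d^q)$. It does not depend on the basis, and it is an equivariant line bundle with local generator $(x_1\cdots x_d)^{q-1}$. A change of basis multiplies this generator by a character of $\mathrm{GL}_d$. Looking at diagonal matrices, we see that the character is $\det^{q-1}$. Therefore
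\[
\cK\cong\cL((q-1)\lambda).
\]

There is a unique $\cS^{[q]}$-linear map
\[
\Tr\colon\cS\longrightarrow\cS^{[q]}\otimes_{\cO_Y}\cK
\]
that vanishes in degrees less than $d(q-1)$ and is the quotient map onto $\cK$ in degree $d(q-1)$. Indeed, such a map must send $(x_1\cdots x_d)^{q-1}$ to its class and kill the other basis monomials. This prescription has the required properties locally, and uniqueness allows us to glue. For $f\in\Sym^{d(q-1)}E$ we have $\Tr(f)\in H^0((q-1)\lambda)$, and $f\mapsto\Tr(f)$ is $G$-equivariant.

Let $\delta\colon\Sym E\to\Sym E\otimes_k\Sym E$ be the algebra map with $\delta(v)=v\otimes1-1\otimes v$ for $v\in E$. We use the same letter for an element of $\Sym E$ and for its image in $R$.

\begin{lemma}\label{lem:identity}
Let $f\in\Sym^{d(q-1)}E$, and write $\delta(f)=\sum_jf'_j\otimes f''_j$. Then, for all $a\in R$,
\[
a\,\Tr(f)=\sum_jf'_j\,\Tr(f''_ja)\qquad\text{in }H^0(Y,\cS\otimes\cK).
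\]
\end{lemma}

\begin{proof}
We prove the identity for all local sections $a$ of $\cS$. Choose a local basis $x_1,\dots,x_d$ of $\cE$, and use it to trivialize $\cK$. Then
\[
f\equiv\gamma\,(x_1\cdots x_d)^{q-1}\pmod{(x_1^q,\dots,x_d^q)},\qquad\text{where }\gamma=\Tr(f).
\]
The image of $\delta(f)$ in $\cS\otimes_{\cO_Y}\cS$ is obtained from $f$ by substituting $\xi_i=x_i\otimes1-1\otimes x_i$ for $x_i$. Since $\Tr$ is $\cS^{[q]}$-linear, the map $s\otimes t\mapsto s\Tr(ta)$ kills the ideal generated by the elements $\xi_i^q=x_i^q\otimes1-1\otimes x_i^q$. Modulo this ideal, $\delta(f)$ equals
\[
\gamma\,(\xi_1\cdots\xi_d)^{q-1}=\gamma\sum_{0\leq u_i\leq q-1}x^u\otimes x^{\mathbf{q-1}-u},
\]
where $\mathbf{q-1}=(q-1,\dots,q-1)$. Here we used $(X-X')^{q-1}=(X^q-X'^q)/(X-X')$. It thus suffices to show that
\[
a=\sum_ux^u\,\Tr(x^{\mathbf{q-1}-u}a).
\]
Both sides are $\cS^{[q]}$-linear in $a$, so we may assume that $a=x^v$ with $0\leq v_i\leq q-1$. An exponent $q-1-u_i+v_i$ is congruent to $q-1$ modulo $q$ only when $u_i=v_i$. Only the term $u=v$ survives, and it equals $x^v$.
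\end{proof}

\begin{lemma}\label{lem:nonzero}
Let $z\in R$ be nonzero, with top homogeneous component of degree $\ell<q$. Then there is a homogeneous $t\in\Sym E$ such that $\Tr(tz)$ is a nonzero element of $H^0((q-1)\lambda)$. If $z=1$, then $t$ has degree $d(q-1)$.
\end{lemma}

\begin{proof}
Choose a point $y\in Y$ at which the top component $z_\ell$ is nonzero, and a basis $x_1,\dots,x_d$ of the fiber of $\cE$ at $y$. Let $x^u$ be a monomial occurring in $z_\ell(y)$. All its exponents are at most $q-1$. Since $\cE$ is globally generated, some $t\in\Sym^{d(q-1)-\ell}E$ has value $x^{\mathbf{q-1}-u}$ at $y$. The section $\Tr(tz_\ell)$ of $\cK$ is then nonzero at $y$. The other components of $tz$ have degree less than $d(q-1)$, so $\Tr$ kills them.
\end{proof}

\subsection{The module generated by the Steinberg module}
Let
\[
N_e=R\cdot\St\subseteq H^0\bigl(Y,\cS\otimes\cL((q-1)\rho)\bigr).
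\]

\begin{proposition}\label{prop:absorbing}
If $\rho-\lambda$ is dominant, then $N_e$ is $e$-absorbing.
\end{proposition}

\begin{proof}
Consider the $G$-equivariant map
\[
H^0((q-1)(\rho-\lambda))\otimes_k\Sym^{d(q-1)}E\longrightarrow\St,\qquad w\otimes f\longmapsto w\Tr(f).
\]
The first factor is nonzero because $\rho-\lambda$ is dominant. By Lemma \ref{lem:nonzero} with $z=1$, the map is nonzero. Since $\St$ is irreducible, it is surjective. Hence it suffices to prove \eqref{eq:absorb} for $g=w\Tr(f)$.

Write $\delta(f)=\sum_jf'_j\otimes f''_j$, and fix a basis $(b_i)$ of $\St$. For $a\in R$, the product $w\Tr(f''_ja)$ is a global section of $\cS^{[q]}\otimes\cL((q-1)\rho)$. By Corollary \ref{cor:steinberg}(1), there are unique elements $\psi_{ij}(a)\in R$ with
\[
w\Tr(f''_ja)=\sum_i\psi_{ij}(a)^q\,b_i.
\]
The left side is additive in $a$ and commutes with multiplication by $q$-th powers. Uniqueness therefore gives $\psi_{ij}\in\cC_e(R)$. Multiplying the identity of Lemma \ref{lem:identity} by $w$, we obtain
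\[
a\,g=\sum_{i,j}\psi_{ij}(a)^q\,f'_jb_i.
\]
The elements $f'_jb_i$ lie in $N_e$, as required.
\end{proof}

\begin{proposition}\label{prop:splitting}
Suppose that $\rho-\lambda$ is dominant, and let $z\in R$ be nonzero. For all large $e$, there are $g\in N_e$ and a $p^{-e}$-linear map $\Psi\colon N_e\to R$ with $\Psi(zg)=1$.
\end{proposition}

\begin{proof}
Take $q$ larger than the top degree of $z$, and choose $t$ as in Lemma \ref{lem:nonzero}. Choose any nonzero $w\in H^0((q-1)(\rho-\lambda))$. Extend $\Tr$ linearly to $\cS\otimes\cL((q-1)\rho)$. For $s\in N_e$, the product $w\Tr(ts)$ is a global section of $\cS^{[q]}\otimes\cL(2(q-1)\rho)$. We may therefore define
\[
\Psi(s)=\tr\bigl(w\Tr(ts)\bigr),
\]
and this map is $p^{-e}$-linear by Corollary \ref{cor:steinberg}(2). The element $b=w\Tr(tz)$ of $\St$ is nonzero. By Corollary \ref{cor:steinberg}(3), there is $g\in\St$ with $\tr(gb)=1$. Then $\Psi(zg)=\tr(gb)=1$.
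\end{proof}

Propositions \ref{prop:lift}, \ref{prop:absorbing}, and \ref{prop:splitting} together give the first part of Theorem A, with a choice of map that does not depend on $n$.

\begin{theorem}\label{thm:diag}
Work in Setting \ref{set:bundle} in characteristic $p$, and suppose that $\rho-\lambda$ is dominant. For every nonzero $z\in R$ and all large $e$, there is
\[
\varphi\in\bigcap_{n\geq1}\cD^{(n)}_e(R)\qquad\text{with}\quad\varphi(z)=1.
\]
In particular, $R$ is diagonally $F$-regular.
\end{theorem}

We record a consequence for test ideals that involves no correction term. Compare it with the containment $\fa^{s+t}\subseteq\tau(\fa^{s-\epsilon})\tau(\fa^{t-\epsilon})$ of \cite{Smo24}.

\begin{corollary}
Let $R$ be as in Theorem \ref{thm:diag} and let $\fa\subseteq R$ be a nonzero ideal. If $t_1,\dots,t_n\geq0$ are real numbers whose sum is at most an integer $m$, then
\[
\fa^m\subseteq\tau(\fa^{t_1})\cdots\tau(\fa^{t_n}).
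\]
\end{corollary}

\begin{proof}
The ideal $\tau_i=\tau(\fa^{t_i})$ is nonzero, and $\psi(\fa^{\lceil t_i(q-1)\rceil}\tau_i)\subseteq\tau_i$ for all $\psi\in\cC_e(R)$ \cite{HY03}. Choose a nonzero $z\in\fa^n\tau_1\cdots\tau_n$, and choose $\varphi\in\cD_e^{(n)}(R)$ with $\varphi(z)=1$. For $f\in\fa^m$, we have $zf^q\in\prod_i\fa^{1+\lfloor t_iq\rfloor}\tau_i$. Lemma \ref{lem:liftable} then gives $f=\varphi(zf^q)\in\tau_1\cdots\tau_n$.
\end{proof}

\section{Containments of symbolic powers}\label{sec:symbolic}

\subsection{From Cartier maps to containments}
To treat Theorems A and C together, we isolate the property that the argument uses. For an ideal $\fb$ in a ring of characteristic $p$, write
\[
I_e(\fb)=\{a\in R:\psi(a)\in\fb\text{ for all }\psi\in\cC_e(R)\}
\]
for its splitting ideal, as in \cite{Pol24}.

\begin{definition}
Let $c\geq1$ be an integer. A domain $R$ of characteristic $p$ satisfies $(\mathrm A_c)$ if, for each nonzero $z\in R$, there are $e$, an $R$-module $N$, an element $g\in N$, and a $p^{-e}$-linear map $\Psi\colon N\to R$ such that:
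\begin{enumerate}
\item $\Psi(zg)=1$;
\item $a^cN\subseteq\fb^{[q]}N$ for every ideal $\fb$ and every $a\in I_e(\fb)$.
\end{enumerate}
\end{definition}

By \eqref{eq:absorb}, an $e$-absorbing module satisfies (2) with $c=1$. Thus the rings in Theorem \ref{thm:diag} satisfy $(\mathrm A_1)$.

The next proposition adapts the arguments of \cite{HH02,CS20}. We state it in terms of finitely many ideals and elements, so that its hypotheses survive reduction modulo $p$.

\begin{proposition}\label{prop:certificate}
Let $R$ satisfy $(\mathrm A_c)$. Fix integers $h,n\geq1$ and $s_1,\dots,s_n\geq0$, and put $m=c\sum_i(h+s_i)$. Suppose that we are given ideals $J\subseteq I\neq0$ and $\fb_i\supseteq I^{s_i+1}$, elements $f\in R$ and $0\neq w\in R$, and an integer $r\geq0$, such that:
\begin{enumerate}
\item[(i)] $J$ is generated by $h$ elements, and $wI^{r+1}\subseteq JI^r$;
\item[(ii)] multiplication by $w$ is injective on each $R/\fb_i$;
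\item[(iii)] $wf\in I^m$.
\end{enumerate}
Then $f\in\fb_1\cdots\fb_n$.
\end{proposition}

\begin{proof}
Choose a nonzero $z_0\in I^{r+m}$. Apply $(\mathrm A_c)$ to $z=z_0^{cn}$, obtaining $e$, $N$, $g$, and $\Psi$. Put
\[
\ell_i=\lfloor q(h+s_i)/m\rfloor,\qquad a_i=z_0f^{\ell_i}.
\]
In the localization $R_w$, conditions (iii) and (i) give
\[
a_i\in I^{r+m(\ell_i+1)}R_w\subseteq J^{q(h+s_i)}R_w\subseteq(J^{s_i+1})^{[q]}R_w\subseteq\fb_i^{[q]}R_w.
\]
For the middle containment, consider a monomial of degree $q(h+s_i)$ in the $h$ generators of $J$, with exponents $u_j$. Then $\sum_j\lfloor u_j/q\rfloor\geq s_i+h/q>s_i$.

It follows that $w^{tq}a_i\in\fb_i^{[q]}$ for some $t$. Hence $w^t\psi(a_i)\in\fb_i$ for every $\psi\in\cC_e(R)$, and (ii) shows that $a_i\in I_e(\fb_i)$. Applying part (2) of $(\mathrm A_c)$ once for each $i$, we find
\[
a_1^c\cdots a_n^c\,N\subseteq(\fb_1\cdots\fb_n)^{[q]}N.
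\]
Since $c\sum_i\ell_i\leq q$, the element $zf^q$ is a multiple of $a_1^c\cdots a_n^c$. Therefore
\[
f=\Psi(zf^qg)\in\fb_1\cdots\fb_n.\qedhere
\]
\end{proof}

\subsection{Cones over flag varieties}

\begin{proposition}\label{prop:cone}
Assume that $k$ has characteristic $p$. Let $\mu\neq0$ be dominant and put $c=\max_\alpha\langle\mu,\alpha^\vee\rangle$, where $\alpha$ runs over the simple roots. Then $R=\bigoplus_{j\geq0}H^0(j\mu)$ satisfies $(\mathrm A_c)$.
\end{proposition}

\begin{proof}
This is Setting \ref{set:bundle} with $\cE=\cL(\mu)$, so $\cS^{[q]}=\bigoplus_{j\geq0}\cL(qj\mu)$. Let $N=R\cdot\St$, graded so that $\St$ has degree zero. Let $\fm$ be the irrelevant ideal. By Theorem \ref{thm:steinberg}(3), $R$ is generated in degree one.

We first verify (1). Let $z$ have top component $z_j$, and take $q>cj$. Then $(q-1)\rho-j\mu$ is dominant, so we can choose a nonzero $u\in H^0((q-1)\rho-j\mu)$. For $x\in N$, let $x_{[j]}$ be the sum of the components of $x$ whose degrees are congruent to $j$ modulo $q$. The map $\Psi(x)=\tr(u\,x_{[j]})$ is $p^{-e}$-linear. Since $uz_j$ is a nonzero element of $\St$, there is $g\in\St$ with $\Psi(zg)=\tr(uz_jg)=1$.

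Now we verify (2). Put $\ell=q-\lceil q/c\rceil$. The integers $s$ with $-\ell\leq s<q/c$ form a complete set of residues modulo $q$. For each of them, the weight $\kappa_s=(q-1)\rho-s\mu$ is dominant. For $a\in R$, let $a_{[s]}$ be the sum of the components of $a$ in degrees congruent to $s$. These degrees are all at least $s$. Thus, for $u\in H^0(\kappa_s)$, Corollary \ref{cor:steinberg}(1) gives maps $\psi_{u,i}\in\cC_e(R)$ with
\begin{equation}\label{eq:cone}
u\,a_{[s]}=\sum_i\psi_{u,i}(a)^q\,b_i.
\end{equation}

Let $a\in I_e(\fb)$, and let $x\in R_\ell\cdot\St$. For each $s$, Theorem \ref{thm:steinberg}(3) lets us write $x$ as a sum of products $uv$, with $u\in H^0(\kappa_s)$ and $v\in R_{\ell+s}$. Then \eqref{eq:cone} shows that $a_{[s]}x\in\fb^{[q]}N$. Summing over $s$, we get
\[
a\,\fm^\ell N\subseteq\fb^{[q]}N.
\]
It remains to show that $a^{c-1}\in\fm^\ell+\fb^{[q]}$. If $\fb\not\subseteq\fm$, this ideal is $R$. Suppose that $\fb\subseteq\fm$. For $0\leq s<q/c$, choose $u\neq0$ and compare the terms of lowest possible degree in \eqref{eq:cone}. Each $\psi_{u,i}(a)$ lies in $\fm$, so $ua_s=0$, and hence $a_s=0$. Thus $a\in\fm^{\lceil q/c\rceil}$. Since $(c-1)\lceil q/c\rceil\geq\ell$, we obtain $a^{c-1}\in\fm^\ell$.
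\end{proof}

\subsection{The containments in all characteristics}

\begin{theorem}\label{thm:containment}
Work in Setting \ref{set:bundle}, in any characteristic. Assume that either
\begin{enumerate}
\item[(a)] $\rho-\lambda$ is dominant and $c=1$, or
\item[(b)] $\cE=\cL(\mu)$ with $\mu\neq0$, and $c=\max_\alpha\langle\mu,\alpha^\vee\rangle$.
\end{enumerate}
Let $h\geq1$, and let $I\subseteq R$ be an ideal whose associated primes have height at most $h$. Then, for all $n\geq1$ and $s_1,\dots,s_n\geq0$,
\[
I^{(c(hn+s_1+\dots+s_n))}\subseteq I^{(s_1+1)}\cdots I^{(s_n+1)}.
\]
\end{theorem}

\begin{proof}
We may assume that $I$ is nonzero and proper. Put $m=c\sum_i(h+s_i)$ and $\fb_i=I^{(s_i+1)}$, and let $f\in I^{(m)}$.

For each associated prime $P$ of $I$, the ideal $IR_P$ has analytic spread at most $h$. Since $k$ is infinite, $h$ general $k$-linear combinations of generators of $I$ generate an ideal $J$ whose localization at every such $P$ is a reduction of $IR_P$ \cite[Chapter 8]{SH06}. For large $r$, the annihilator of $I^{r+1}/JI^r$ is then contained in no associated prime of $I$. By prime avoidance, it contains an element $w\in W$. After multiplying $w$ by another element of $W$, we also have $wf\in I^m$. Every element of $W$ acts injectively on $R/\fb_i$. So conditions (i)--(iii) of Proposition \ref{prop:certificate} hold.

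In characteristic $p$, the ring $R$ satisfies $(\mathrm A_c)$, by Propositions \ref{prop:absorbing} and \ref{prop:splitting} in case (a), and by Proposition \ref{prop:cone} in case (b). Thus $f\in\fb_1\cdots\fb_n$. In characteristic zero, the same conclusion follows from Lemma \ref{lem:descent}.
\end{proof}

\begin{remark}\label{rem:field}
The containment $I^{(chn)}\subseteq I^n$ descends to arbitrary fields. Let $R'$ be an algebra of finite type over a field with algebraic closure $k$, and suppose that $R=R'\otimes k$ is as in Theorem \ref{thm:containment}. The map $R'\to R$ is faithfully flat and integral. For an ideal $I\subseteq R'$, the associated primes of $IR$ therefore lie over associated primes of $I$ and have the same heights. It follows that
\[
I^{(chn)}\subseteq(IR)^{(chn)}\cap R'\subseteq I^nR\cap R'=I^n.
\]
\end{remark}

The constant in case (b) is optimal.

\begin{proposition}\label{prop:sharp}
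In case \textup{(b)} of Theorem \ref{thm:containment}, there is a prime $P\subseteq R$ of height one such that $P^{(cn)}\not\subseteq P^{n+1}$ for all $n\geq1$. Consequently, if $C<c$, then $P^{(\lceil Cn\rceil)}\not\subseteq P^n$ for large $n$.
\end{proposition}

\begin{proof}
Choose a simple root $\alpha$ with $\langle\mu,\alpha^\vee\rangle=c$. Let $\sigma\in H^0(\varpi_\alpha)$ define the corresponding Schubert divisor $D$. Let $P\subseteq R$ be the ideal of sections vanishing on $D$. The divisor $D$ is the inverse image of a prime divisor on the flag variety $\operatorname{Proj}R$, so $P$ is a homogeneous prime of height one.

Choose a nonzero $s\in H^0(\mu-c\varpi_\alpha)$ and put $f=\sigma^cs\in R_1$. Choose $u\in H^0(\mu-\varpi_\alpha)$ and $v\in H^0(\varpi_\alpha)$ that do not vanish on $D$. Then $uv\in R_1\setminus P$, and
\[
f\,(uv)^c=(\sigma u)^c\,(sv^c)\in P^c.
\]
Thus $f\in P^{(c)}$, and so $f^n\in P^{(cn)}$. But $f^n$ has degree $n$, while $P^{n+1}$ is zero in degrees at most $n$. For the last assertion, note that $\lceil C(n+1)\rceil\leq cn$ when $n$ is large.
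\end{proof}

\section{Determinantal rings, Pfaffian rings, and varieties of complexes}\label{sec:examples}

Let $V$ be a finite-dimensional $G$-module and $Z\subseteq V$ a $B$-stable subspace. Put
\[
\widetilde X=\{(gB,x)\in Y\times V:x\in gZ\},\qquad X=G\cdot Z.
\]
The projection $\widetilde X\to V$ is proper with image $X$. The linear functions on the fibers of $\widetilde X\to Y$ form an equivariant bundle $\cE$, which is globally generated by $V^*$. We are thus in Setting \ref{set:bundle}, with $R=H^0(\widetilde X,\cO_{\widetilde X})$, and $\lambda$ is the sum of the weights of $Z$.

\begin{lemma}\label{lem:identify}
If $X$ is normal and the generic fiber of $\widetilde X\to X$ is geometrically integral, then $R=k[X]$.
\end{lemma}

\begin{proof}
The ring $R$ is a finite extension of $k[X]$ inside $k(\widetilde X)$. The field $k(X)$ is algebraically closed in $k(\widetilde X)$, so $R\subseteq k(X)$. Now use normality.
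\end{proof}

For $\SL_n$, we write $\epsilon_i$ for the weight of the $i$-th basis vector and $\varpi_i=\epsilon_1+\dots+\epsilon_i$. By convention, $\varpi_0=\varpi_n=0$. We regard points of the flag variety as complete flags $F_\bullet$, with $\dim F_i=i$.

\begin{example}[Determinantal rings]\label{ex:det}
Let $W'$ and $W$ have dimensions $n$ and $m$, and let $1\leq r\leq\min(m,n)$. Take $G=\SL(W')\times\SL(W)$ and $V=\Hom(W',W)$. Let $Z$ be the space of matrices supported on a triangle of side $r$ in the upper right corner:
\[
Z=\{(x_{ab}):x_{ab}=0\text{ unless }a+(n+1-b)\leq r+1\}.
\]
Then $\widetilde X$ consists of the triples $(F'_\bullet,F_\bullet,x)$ such that
\begin{equation}\label{eq:flagcond}
x(F'_{n-j})\subseteq F_{r-j}\qquad(0\leq j\leq r).
\end{equation}
The image $X$ is the variety of matrices of rank at most $r$. It is normal, and its ideal is generated by the minors of size $r+1$ \cite{HE71}.

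On the open set where $x$ has rank $r$, condition \eqref{eq:flagcond} says that $\ker x=F'_{n-r}$, that $\im x=F_r$, and that $x$ carries the flag induced on $W'/\ker x$ to the flag induced on $\im x$. Over this open set, $\widetilde X$ is therefore the product of the flag bundles of $\ker x$, $\im x$, and $W/\im x$. Lemma \ref{lem:identify} shows that $R=k[X]$.

For $1\leq a\leq r$, row $a$ of the triangle has $r+1-a$ entries, and so does column $n+1-a$. The entry $x_{ab}$ corresponds to the weight $\epsilon_a-\epsilon'_b$. Hence
\[
\lambda=(\varpi_1+\dots+\varpi_r)+(\varpi'_{n-r}+\dots+\varpi'_{n-1}),
\]
which is a sum of distinct fundamental weights. Using the whole $r\times r$ corner would give the same ring $R$, but with $\lambda=r\varpi_r+r\varpi'_{n-r}$.
\end{example}

\begin{example}[Varieties of complexes]\label{ex:complexes}
Fix spaces $W_0,\dots,W_l$ of dimensions $n_0,\dots,n_l$, and positive integers $r_1,\dots,r_l$. Assume that $r_1\leq n_0$, that $r_l\leq n_l$, and that
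\begin{equation}\label{eq:homology}
r_i+r_{i+1}<n_i\qquad(0<i<l).
\end{equation}
Let $X$ be the variety of complexes $(x_i\colon W_{i-1}\to W_i)_i$ in which $x_i$ has rank at most $r_i$. It is irreducible and normal \cite{DS81}. Condition \eqref{eq:homology} says that its generic member has nonzero homology at each interior term.

Take $G=\prod_i\SL(W_i)$, and let $Z$ be the direct sum of the triangles of Example \ref{ex:det}, one for each $x_i$. By \eqref{eq:flagcond} and \eqref{eq:homology}, elements of $Z$ are complexes. Over the dense open subset of $X$ on which each $x_i$ has rank $r_i$, the variety $\widetilde X$ is the product of the flag bundles of all the images and all the homology spaces. Thus $G\cdot Z=X$ and $R=k[X]$. With the convention $r_0=r_{l+1}=0$, the component of $\lambda$ on $\SL(W_i)$ is
\[
(\varpi_1+\dots+\varpi_{r_i})+(\varpi_{n_i-r_{i+1}}+\dots+\varpi_{n_i-1}).
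\]
By \eqref{eq:homology}, no fundamental weight is repeated.
\end{example}

\begin{example}[Pfaffian rings]\label{ex:pfaffian}
Let $W$ have basis $v_1,\dots,v_n$, and let $2\leq2r\leq n$. Take $G=\SL(W)$, $V=\bigwedge^2W$, and
\[
Z=\operatorname{span}\{v_i\wedge v_j:i<j,\ i+j\leq2r+1\}.
\]
View $x\in V$ as an alternating map $W^*\to W$. Then $\widetilde X$ is defined by the conditions
\[
x(F_j^\perp)\subseteq F_{2r-j}\qquad(0\leq j\leq2r).
\]
Its image $X$ is the variety of alternating matrices of rank at most $2r$. This variety is normal, and its ideal is generated by the Pfaffians of size $2r+2$ \cite{KL80}.

When $x$ has rank $2r$, it induces a symplectic form on $\im x$. The conditions above say that $F_{2r}=\im x$ and that $F_1\subset\dots\subset F_{2r}$ is a complete symplectic flag. The generic fiber of $\widetilde X\to X$ is thus a product of two flag varieties, and $R=k[X]$.

An index $i\leq r$ occurs in $2r-i$ of the basis vectors of $Z$. An index $i$ with $r<i\leq2r$ occurs in $2r+1-i$ of them. So $\lambda$ has coordinates $(2r-1,\dots,r,r,\dots,1,0,\dots,0)$. In other words,
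\[
\lambda=\sum_{1\leq i\leq2r,\ i\neq r}\varpi_i.
\]
\end{example}

\begin{example}[Flag varieties]\label{ex:flags}
Let $\Sigma$ be a set of simple roots of $G$. For $\cE=\bigoplus_{\alpha\in\Sigma}\cL(\varpi_\alpha)$, the ring $R$ is the Cox ring of the corresponding flag variety $G/P$, and $\lambda=\sum_{\alpha\in\Sigma}\varpi_\alpha$. When $G=\SL_n$ and $\Sigma$ is a single root, $R$ is the Pl\"ucker ring of a Grassmannian. Other single roots give spinor varieties and smooth quadrics of dimension at least three. Taking all simple roots gives the coordinate ring of the basic affine space $G/U$.
\end{example}

\begin{theorem}\label{thm:examples}
Over any field, the rings of Examples \ref{ex:det}--\ref{ex:flags} satisfy \eqref{eq:ELS} for all ideals. So do their tensor products, and polynomial rings over these. Over an algebraically closed field of positive characteristic, all of these rings are diagonally $F$-regular.
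\end{theorem}

\begin{proof}
In each example, $\rho-\lambda$ is dominant. Given two pairs $(G_1,\cE_1)$ and $(G_2,\cE_2)$ with this property, the direct sum of the pullbacks of $\cE_1$ and $\cE_2$ to $G_1/B_1\times G_2/B_2$ has it too, and yields the tensor product of the two rings. Adding a trivial summand to $\cE$ adjoins a variable and does not change $\lambda$. Now apply Theorem \ref{thm:diag}, Theorem \ref{thm:containment}, and Remark \ref{rem:field}.
\end{proof}

\section{Bundles with larger determinant}\label{sec:limits}

For line bundles, Theorem C shows that the hypothesis of Theorem A is necessary as well as sufficient for \eqref{eq:ELS}. The remaining classical family of determinantal rings gives an example of higher rank in which the conclusion fails.

\begin{example}
Let $R$ be the coordinate ring of the symmetric $n\times n$ matrices of rank at most $r$, where $0<r<n$. Its class group is $\mathbb Z/2$ \cite{Got77}. It thus has a non-principal homogeneous prime $P$ of height one for which $P^{(2)}$ is principal. If $P^2=P^{(2)}$, then $P$ would be invertible, and hence principal because it is homogeneous. So \eqref{eq:ELS} fails. In this case the triangle $\{i\leq j,\ i+j\leq r+1\}$ has
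\[
\lambda=\varpi_1+\dots+\varpi_r+\varpi_{\lceil r/2\rceil},
\]
in which exactly one fundamental weight is repeated.
\end{example}

In higher rank, however, the hypothesis depends on the presentation of $R$. The ring $k[x,y,z,w]/(xy-zw)$ arises from $\cO(1)^{\oplus2}$ on $\mathbb P^1$, where the hypothesis fails. It also arises from $\cO(1,1)$ on $\mathbb P^1\times\mathbb P^1$, where it holds. Theorem C suggests the following question, which we have not been able to answer.

\begin{question}
In Setting \ref{set:bundle}, suppose that $2\rho-\lambda$ is dominant. Does $I^{(2hn)}\subseteq I^n$ hold for all ideals whose associated primes have height at most $h$?
\end{question}

The nilpotent cone, for which $Z$ is the nilradical of the Borel subalgebra and $\lambda=2\rho$, is a natural test case.

\appendix

\section{Reduction to positive characteristic}\label{app:descent}

\begin{lemma}\label{lem:descent}
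Suppose that $k$ has characteristic zero, and let $R$ and $c$ be as in Theorem \ref{thm:containment}. Given data in $R$ satisfying the hypotheses of Proposition \ref{prop:certificate} other than $(\mathrm A_c)$, we have $f\in\fb_1\cdots\fb_n$.
\end{lemma}

\begin{proof}
The groups $G$ and $B$ have split models over $\mathbb Z$. The $B$-module defining $\cE$ is defined over a finitely generated subring $A\subseteq k$. After enlarging $A$, we obtain an equivariant bundle $\cE_A$ on $Y_A$, with determinant $\cL(\lambda)$, that is generated by a finite free $A$-module $E_A$ of sections. In case (b), we take $\cE_A=\cL(\mu)$.

The modules $H^i(Y_A,\Sym\cE_A)$ are finitely generated over $\Sym E_A$. By generic freeness, they become free over $A$ after we invert a nonzero element of $A$. A \v Cech complex computing them is a bounded complex of flat $A$-modules. Since its cohomology is free, the formation of
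\[
R_A=H^0(Y_A,\Sym\cE_A)
\]
commutes with every base change. In particular, $R_A\otimes_Ak=R$. If $\kappa$ is an algebraic closure of the residue field of a maximal ideal of $A$, then $R_\kappa=R_A\otimes_A\kappa$ is the ring attached to $\cE_\kappa$ in Setting \ref{set:bundle}. The weight $\lambda$ is unchanged, so $R_\kappa$ satisfies $(\mathrm A_c)$.

Put $\fb=\fb_1\cdots\fb_n$ and suppose that $f\notin\fb$. Enlarge $A$ so that $f$, $w$, and chosen generators of $I$, $J$, and the $\fb_i$ lie in $R_A$. Arrange also that the finitely many ideal memberships in the hypotheses hold in $R_A$. These memberships then hold in every $R_\kappa$. After inverting one more element of $A$, generic freeness lets us assume that the sequences
\[
0\to R_A/\fb_{i,A}\xrightarrow{\ w\ }R_A/\fb_{i,A}\to R_A/(\fb_{i,A},w)\to0
\]
and
\[
0\to(\fb_A,f)/\fb_A\to R_A/\fb_A\to R_A/(\fb_A,f)\to0
\]
are exact sequences of free $A$-modules. We may likewise assume that $I_A$, $wR_A$, and the quotients of $R_A$ by these two ideals are free over $A$.

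All of these sequences stay exact over $\kappa$, and nonzero free modules stay nonzero. In $R_\kappa$, we therefore have $I_\kappa\neq0$ and $w\neq0$, conditions (i)--(iii) hold, and $f\notin\fb_\kappa$. This contradicts Proposition \ref{prop:certificate}.
\end{proof}

\end{document}
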